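\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,parskip,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[square,semicolon]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\efx}{\textup{\textsc{efx}}\xspace}
\newcommand{\effx}{\textup{\textsc{effx}}\xspace}
\newcommand{\efo}{\textup{\textsc{ef1}}\xspace}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pool}{\mathcal{P}}
\newcommand{\nsw}{\mathrm{NSW}}

\title{Envy-Freeness up to Any Flip:\\ A Constant Approximation and an Impossibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

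\begin{document}
\maketitle

\begin{abstract}
We consider the division of $kn$ indivisible goods among $n$ agents with additive valuations, where everyone must receive exactly $k$ goods. The counterpart of \efx in this model is \emph{envy-freeness up to any flip} (\effx): the envy of one agent towards another should vanish after any exchange of two goods that benefits the envious agent. It has been open whether \effx allocations always exist, and even whether any constant approximation can be guaranteed. We answer both questions. Our main result is that every instance has a $1/2$-\effx allocation, and that a $(1/2-\varepsilon)$-\effx allocation can be computed in time polynomial in the input size and $1/\varepsilon$. The factor $1/2$ was previously known for agents with a common ranking of the goods. Our algorithm maintains a partial allocation with an empty slot in every bundle and uses matchings to either complete it or improve it. Combined with a known result, it also shows that $1/2$-\effx is compatible with a constant fraction of the optimal Nash welfare. On the negative side, exact \effx allocations need not exist: with four agents and bundles of size four, no factor above $32/33$ can be guaranteed.
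\end{abstract}

\section{Introduction}

In many allocation problems the number of items that each participant receives is fixed in advance. The teams of a league have rosters of the same size, and the employees of a ward cover the same number of shifts. The only freedom lies in deciding \emph{which} items each participant gets, and one would like to make this decision fairly.

When items are indivisible, envy cannot always be avoided, so the standard fairness criteria only ask that it be small. \emph{Envy-freeness up to one good} (\efo) \citep{LMMS04,Budish11} and \emph{envy-freeness up to any good} (\efx) \citep{CKMPSW19} require that envy disappear once some good, respectively an arbitrary good, is deleted from the envied bundle. If bundle sizes are prescribed, however, a deletion produces a bundle that nobody could have received. For this reason, \citet{BBV24} replaced deletions by \emph{flips}, in which the envious agent trades one of her goods for a good of the other agent that she strictly prefers. An allocation is \emph{envy-free up to any flip} (\effx) if every such trade eliminates her envy. It is $\gamma$-\effx if, after every such trade, she values her bundle at least $\gamma$ times as much as the other one.

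Exact \effx allocations exist for two agents, for identical valuations and for binary valuations \citep{BBV24}, as well as for bundles of size two \citep{MMP25}. \citet{MMP25} initiated the study of approximations. They showed that neither round-robin algorithms nor the natural adaptation of envy cycle elimination guarantee any positive factor, and they obtained guarantees under restrictions on the valuations. For general additive valuations two questions remained open: whether \effx allocations always exist, and whether there is a constant $\gamma>0$ for which $\gamma$-\effx allocations always exist.
\smallskip

\noindent\textbf{Our Contributions.}
We answer the second question positively and the first one negatively. Throughout, $n$ is the number of agents and $k$ is the size of each bundle.
\begin{itemize}[leftmargin=20pt,itemsep=4pt]
\item For all $n$ and $k$ and all additive valuations, a $1/2$-\effx allocation exists (Theorem~\ref{thm:main}). It can be found in pseudo-polynomial time, and a $(1/2-\varepsilon)$-\effx allocation can be found in time polynomial in the input size and $1/\varepsilon$ (Theorem~\ref{thm:time}).
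\item There is always a $1/2$-\effx allocation whose Nash welfare is at least a $\frac{k-1}{2k}$ fraction of the optimum (Corollary~\ref{cor:nsw}).
\item For every $k\ge 4$ there are instances with four agents and no \effx allocation. For $k=4$, no factor larger than $32/33$ can be guaranteed (Theorem~\ref{thm:no}).
\end{itemize}
\smallskip

\noindent\textbf{Technical Considerations.}
A flip may involve two goods of almost the same value, in which case it changes almost nothing. So, if agent $j$ holds one good that agent $i$ values enormously, then each of the other goods of $j$ must be no better, for $i$, than the \emph{worst} good of $i$. This ordinal requirement does not become easier as $\gamma$ decreases. It is also not preserved when $i$ moves to a more valuable bundle, since that bundle may have a worse worst good. Thus, one cannot simply compute a partial \efx allocation and fill the empty slots. An agent may first have to discard some of her goods in favor of unallocated ones, and these replacements can destroy the \efx property.

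We use two ideas to get around this. The first is a relaxation of \efx that we call \emph{safety}, which lets an agent ignore goods that are worth at most a $1/(k-1)$ fraction of her own bundle. Safety survives the replacements we need, and it is preserved when agents become better off. The second is to keep a slot empty in every bundle and to let the unenvied agents compete for the unallocated goods through a matching. If some of them can absorb all the goods they want, we complete their bundles and move on to the other agents. If not, all of them can be offered better bundles at the same time, which leads to a Pareto improvement of the partial allocation.

For the impossibility result, we observe that adding a constant to all values does not affect exact \effx. Hence instances with goods can simulate instances with goods and chores, and we adapt a construction of \citet{HSVX23} for the latter setting.
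\medskip

\noindent\textbf{Related Work.}
Without constraints, \citet{PR20} proved that $1/2$-\efx allocations exist. For additive valuations the factor was raised to $(\sqrt5-1)/2$ by \citet{AMN20} and recently to $1/\sqrt2$ by \citet{AAAHST26}. \citet{CKMS21} obtained exact \efx by leaving an unenvied set of goods unallocated, and \citet{BS24} showed that partial \efx allocations can retain half of the optimal Nash welfare. Complete \efx allocations may fail to exist for mixtures of goods and chores \citep{HSVX23}, for additive chores \citep{HT26}, and for submodular valuations \citep{AMMMSSW26}. \smallskip

\noindent\textit{Bundles of prescribed size.}
Equal-sized bundles were studied by \citet{FGM14} under a max-min objective. \citet{BB18} established the existence of \efo allocations under cardinality constraints, and \citet{CSV26} study fairness together with efficiency for balanced allocations. The work closest to ours is that of \citet{MMP25}, who obtain $1/2$-\effx when all agents rank the goods in the same way. If the values of each agent's $n$ favorite goods are within a ratio $\rho$ of each other, they obtain the factor $1/(\rho+2)$, and the factor $\min\{1/3,1/(\rho+1)\}$ if the agents also agree on which these goods are. Theorem~\ref{thm:main} matches the first of these factors and improves on the other two, without any of the assumptions.

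\section{Preliminaries}\label{sec:prelims}

An instance consists of a set $N=\{1,\dots,n\}$ of agents, an integer $k\ge2$, and a set $M$ of $m=kn$ goods. Agent $i$ has a value $v_i(g)\ge0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$ for $S\subseteq M$. We abbreviate $S\cup\{g\}$ and $S\setminus\{g\}$ to $S+g$ and $S-g$.

An \emph{allocation} $\X=(X_1,\dots,X_n)$ is a partition of $M$ with $|X_i|=k$ for all $i$. A \emph{partial allocation} $\A=(A_1,\dots,A_n)$ is any tuple of pairwise disjoint subsets of $M$, and its \emph{pool} is $\pool(\A)=M\setminus\bigcup_i A_i$. We call $\A$ \efx if $v_i(A_i)\ge v_i(A_j-g)$ for all $i,j\in N$ and $g\in A_j$. Its \emph{Nash welfare} is $\nsw(\A)=\big(\prod_i v_i(A_i)\big)^{1/n}$.

\subsection{Flip-based fairness}

Let $\X$ be an allocation and let $i\ne j$. A \emph{rational flip} of $i$ with $j$ is a pair $(a,b)\in X_i\times X_j$ such that $v_i(b)>v_i(a)$.

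\begin{definition}[\citealp{BBV24,MMP25}]\label{def:effx}
Let $\gamma\in(0,1]$. In an allocation $\X$, agent $i$ is \emph{$\gamma$-\effx towards} agent $j$ if every rational flip $(a,b)$ of $i$ with $j$ satisfies
\begin{equation}\label{eq:effx}
v_i(X_i-a+b)\ \ge\ \gamma\cdot v_i(X_j-b+a).
\end{equation}
The allocation is $\gamma$-\effx if this holds for all $i\neq j$, and it is \effx if it is $1$-\effx.
\end{definition}

From the viewpoint of $i$, a rational flip increases the value of her own bundle and decreases the value of the other one. Therefore,
\begin{equation}\label{eq:ef}
v_i(X_i)\ge\gamma\cdot v_i(X_j)\quad\Longrightarrow\quad i\text{ is $\gamma$-\effx towards }j .
\end{equation}
The original definition imposes \eqref{eq:effx} only when $v_i(X_i)<v_i(X_j)$. By \eqref{eq:ef}, the two versions are equivalent.

\subsection{Envy graphs and matchings}

Fix a parameter $\lambda\ge1$; a reader interested only in existence may take $\lambda=1$. Given a partial allocation $\A$, the \emph{threshold} of agent $i$ is
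\[
u_i=\lambda\cdot v_i(A_i),
\]
and $i$ \emph{$\lambda$-envies} a set $S$ if $v_i(S)>u_i$. The \emph{envy graph} $G$ has vertex set $N$ and contains the edge $(i,j)$, labeled with the set $A_j$, whenever $i$ $\lambda$-envies $A_j$. We write $G[R]$ for the subgraph induced by $R\subseteq N$. A \emph{source} is a vertex without incoming edges. To \emph{rotate} along a directed cycle means to replace the bundle of each agent on the cycle by the label of her outgoing cycle edge \citep{LMMS04}. The thresholds and the envy graph always refer to the current partial allocation.

We also use the minimal envied sets of \citet{CKMS21}, relative to a subset $R$ of the agents. A set $Z$ is \emph{$R$-minimal} if some agent of $R$ $\lambda$-envies $Z$, but no agent of $R$ $\lambda$-envies $Z-g$ for any $g\in Z$. Such a set is nonempty. If an agent of $R$ $\lambda$-envies a set $B$, then an $R$-minimal subset of $B$ can be found by deleting goods one at a time.

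Finally, we need the following form of Hall's theorem. We include the standard proof.

\begin{lemma}\label{lem:hall}
Let $S$ be a nonempty set of agents, and let each $s\in S$ have a set $W_s\subseteq M$ and an integer $d_s\in\{1,\dots,k\}$. In polynomial time we can find one of the following:
\begin{enumerate}[label=\textup{\alph*)},itemsep=3pt]
\item pairwise disjoint sets $T_s\subseteq W_s$ with $|T_s|=d_s$, for all $s\in S$;
\item a nonempty set $L\subseteq S$ and pairwise disjoint sets $T_s\subseteq W_s$ with $|T_s|\le d_s$, for $s\in L$, such that $\bigcup_{s\in L}T_s=\bigcup_{s\in L}W_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Create $d_s$ copies of each $s\in S$, join them to the goods of $W_s$, and compute a maximum matching. Let $T_s$ be the set of goods matched to copies of $s$. If all copies are matched, we have a). Otherwise, direct the matching edges from goods to copies and all other edges from copies to goods. Call a vertex reachable if there is a directed path to it, possibly of length zero, from an unmatched copy. Let $L\neq\emptyset$ be the set of agents with a reachable copy.

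Consider $s\in L$, a reachable copy $c$ of $s$, and $g\in W_s$. Either $c$ has an edge to $g$, or $c$ is matched to $g$ and was reached through $g$. In both cases $g$ is reachable. As there is no augmenting path, $g$ is matched, and the copy it is matched to is reachable as well. Hence $g\in T_{s'}$ for some $s'\in L$, which gives b).
\end{proof}

\section{A Layered Algorithm and a $1/2$-\effx Guarantee}\label{sec:main}

Our algorithm, Fill-or-Improve (Algorithm~\ref{alg:main}), maintains a partial allocation $\A$ that is safe in the following sense.

\begin{definition}\label{def:safe}
A good $g$ is \emph{light} for agent $i$ if $v_i(g)\le u_i/(k-1)$, and \emph{heavy} otherwise. A set $B$ is \emph{safe} for $i$ if at least one of the following holds:
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=35pt,itemsep=3pt]
\item the goods of $B$ that are heavy for $i$ have total value at most $u_i$ for $i$;
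\item $v_i(B-g)\le u_i$ for every $g\in B$.
\end{enumerate}
A partial allocation $\A$ is \emph{safe} if, for every $j\in N$, we have $1\le|A_j|\le k-1$ and $A_j$ is safe for all agents.
\end{definition}

Singletons satisfy (S2), so giving one arbitrary good to each agent yields a safe partial allocation. Given a safe $\A$, let $a_i$ be a good of $A_i$ that agent $i$ values the least, and set
\[
d_i=k-|A_i|\qquad\text{and}\qquad \tau_i=\min\Big\{v_i(a_i),\ \frac{u_i}{k-1}\Big\}.
\]
Thus $d_i\in\{1,\dots,k-1\}$ is the number of empty slots of agent $i$. We say that $i$ \emph{wants} a pool good $g$ if $v_i(g)>\tau_i$, that is, if $g$ is heavy for her or better than one of her goods.

The algorithm first makes sure that nobody $\lambda$-envies a set of at most $k-1$ pool goods and that the envy graph is acyclic. It then makes an \emph{attempt} to fill the empty slots. During an attempt, $R$ is the set of agents whose slots are still empty and $Q$ is the unused part of the pool. The agents outside $R$ are called \emph{settled}. Each iteration of the while loop, which we call a \emph{round}, applies Lemma~\ref{lem:hall} to the sources of $G[R]$ and the goods they want. In outcome b), a layer $L$ of sources takes all the goods that its members want, and becomes settled. In outcome a), the attempt is abandoned, its tentative bundles $X_i$ are discarded, and $\A$ is improved. We refer to each change of $\A$ as an \emph{update}. Ties are broken arbitrarily.

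\noindent\emph{Relation to the algorithm of \citet{CKMS21}.}
The updates in lines~\ref{l:pool} and~\ref{l:major} follow their rules for computing partial \efx allocations, and insisting on multiplicative gains to bound the running time is also their device. The difference is that our sets $Z_s$ are minimal only for the unsettled agents, so $\A$ need not remain \efx. The settled agents are protected by condition (S1) instead.\medskip

\begin{algorithm}[H]
\DontPrintSemicolon
\KwIn{an instance, a parameter $\lambda\ge1$, and a safe partial allocation $\A$}
\If{some agent $\lambda$-envies a set $B\subseteq\pool(\A)$ with $|B|\le k-1$\label{l:start}}{
  Let $Z\subseteq B$ be $N$-minimal and let $c$ be an agent who $\lambda$-envies $Z$\;
  Set $A_c=Z$ and go to line~\ref{l:start}\label{l:pool}\;
}
\If{$G$ has a cycle}{
  Rotate along the cycle and go to line~\ref{l:start}\label{l:cycle}\;
}
Set $R=N$ and $Q=\pool(\A)$ \tcp*{a new attempt begins}
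\While{$R\ne\emptyset$}{
  Let $S$ be the set of sources of $G[R]$\;
  Apply Lemma~\ref{lem:hall} to $S$, the numbers $d_s$, and the sets $W_s=\{g\in Q: v_s(g)>\tau_s\}$\;
  \eIf{the outcome is \textup{b)}}{
    Set $Q=Q\setminus\bigcup_{s\in L}T_s$ and $R=R\setminus L$\label{l:remove}\;
    \For{each $s\in L$}{
      Let $F_s$ consist of $T_s$ and the $d_s-|T_s|$ goods of $Q$ that $s$ values the most\label{l:topup}\;
      Set $X_s=A_s\cup F_s$ and $Q=Q\setminus F_s$\;
    }
  }{
    Set $B_s=(A_s-a_s)\cup T_s$ for each $s\in S$\label{l:offer}\;
    \If{there is an $s\in S$ such that no agent of $R$ $\lambda$-envies $B_s$}{
      Set $A_s=B_s$ for one such $s$ and go to line~\ref{l:start}\label{l:minor}\;
    }
    For each $s\in S$, find an $R$-minimal $Z_s\subseteq B_s$ and a $c_s\in R$ who $\lambda$-envies $Z_s$\;
    Let $H$ be $G[R]$ together with an edge $(c_s,s)$ labeled $Z_s$ for each $s\in S$\;
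    Rotate along a cycle of $H$ and go to line~\ref{l:start}\label{l:major}\;
  }
}
\Return $\X=(X_1,\dots,X_n)$\;
\caption{Fill-or-Improve$(\A,\lambda)$}\label{alg:main}
\end{algorithm}\medskip

The guarantee of the algorithm is as follows.

\begin{theorem}\label{thm:main}
For every $\lambda\ge1$ and every safe partial allocation $\A^0$, Fill-or-Improve$(\A^0,\lambda)$ terminates and returns a $\frac1{2\lambda}$-\effx allocation $\X$ with $v_i(X_i)\ge v_i(A^0_i)$ for all $i\in N$. In particular, every instance has a $1/2$-\effx allocation.
\end{theorem}

The proof rests on five lemmas. Lemma~\ref{lem:closure} gives two closure properties of safe sets. Lemmas~\ref{lem:settled} and~\ref{lem:offer} describe what we gain from each of the two outcomes of a round. Lemma~\ref{lem:update} combines these facts to show that all updates are safe Pareto improvements, and Lemma~\ref{lem:fair} analyzes the attempt that succeeds.

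\begin{lemma}\label{lem:closure}
Let $B$ be safe for agent $i$.
\begin{enumerate}[label=\textup{\alph*)},itemsep=3pt]
\item If $u_i$ increases, then $B$ remains safe for $i$.
\item If $a\in B$ and all goods of a set $T$ are light for $i$, then every subset of $(B-a)\cup T$ is safe for $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $u_i$ increases, the set of heavy goods can only shrink, so both (S1) and (S2) are preserved. For part b), the heavy goods of $B-a$ are worth at most $u_i$ in total. This is clear if $B$ satisfies (S1), and it follows from $v_i(B-a)\le u_i$ if $B$ satisfies (S2). Since $T$ has no heavy goods, every subset of $(B-a)\cup T$ satisfies (S1).
\end{proof}

In the next two lemmas we consider an attempt that starts from a safe $\A$. Note that $\A$ does not change until the attempt ends. The graph $G$ is acyclic, so $S\neq\emptyset$ in every round. Moreover, $|Q|=\sum_{i\in R}d_i$ at the start of every round: this holds initially because $m=kn$, and each agent $s$ who becomes settled takes exactly $d_s$ goods. Thus line~\ref{l:topup} never runs out of goods, and each $X_s$ has size $k$.

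\begin{lemma}[Settled agents]\label{lem:settled}
Suppose that agent $i$ becomes settled in some round, and that $g$ is still in $Q$ at the end of this round. Then $g$ is light for $i$, and $v_i(g)\le v_i(h)$ for all $h\in X_i$.
\end{lemma}

\begin{proof}
By outcome b) of Lemma~\ref{lem:hall}, line~\ref{l:remove} removes all of $W_i$ from $Q$. Hence $v_i(g)\le\tau_i$. By the definition of $\tau_i$, the good $g$ is light for $i$ and is worth no more than any good of $A_i$. The goods of $T_i\subseteq W_i$ are worth more than $\tau_i$. The other goods of $X_i$ were chosen by $i$ in line~\ref{l:topup} while $g$ was available.
\end{proof}

The next lemma explains why the bound for light goods is $u_i/(k-1)$. An agent who can fill all her empty slots with goods that she wants can afford to give up her worst good, and so she keeps one slot empty.

\begin{lemma}[Better bundles]\label{lem:offer}
Every set $B_s$ defined in line~\ref{l:offer} satisfies $|B_s|=k-1$ and $v_s(B_s)>v_s(A_s)$.
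\end{lemma}

\begin{proof}
Let $t=|A_s|$, so that $|T_s|=k-t\ge1$ and $|B_s|=k-1$. We have to show that $v_s(T_s)>v_s(a_s)$. Each good of $T_s$ is worth more than $\tau_s$, which suffices if $\tau_s=v_s(a_s)$. Otherwise, $\tau_s=u_s/(k-1)$. Since $1\le t\le k-1$, we have $t(k-t)-(k-1)=(t-1)(k-1-t)\ge0$. Therefore,
\[
v_s(T_s)\ >\ \frac{k-t}{k-1}\,u_s\ \ge\ \frac{u_s}{t}\ \ge\ \frac{v_s(A_s)}{t}\ \ge\ v_s(a_s).\qedhere
\]
\end{proof}

We call the update in line~\ref{l:minor} \emph{minor}, and those in lines~\ref{l:pool}, \ref{l:cycle} and~\ref{l:major} \emph{major}. By Lemma~\ref{lem:offer}, minor updates do not occur when $\lambda=1$.

\begin{lemma}[Updates]\label{lem:update}
If $\A$ is safe, then each update is well defined and produces a safe partial allocation. At least one agent receives a new bundle, and everyone who does strictly prefers it to her old one. In a major update, each new bundle is worth more than $\lambda$ times the old one to its recipient.
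\end{lemma}

\begin{proof}
We first check that line~\ref{l:major} is well defined. Every vertex of $H$ has an incoming edge: a vertex of $R\setminus S$ has one in $G[R]$, and a vertex $s\in S$ has the edge $(c_s,s)$. So $H$ contains a simple directed cycle, possibly a loop. The cycle edge that enters a vertex $j$ is labeled with $A_j$ if $j\notin S$, and with $Z_j\subseteq A_j\cup T_j$ if $j\in S$. Every agent on the cycle gives up her old bundle, and the sets $T_j$ are disjoint subsets of the pool. Hence the bundles are pairwise disjoint after the rotation. This is clearly true for the other three updates as well.

In a major update, each recipient gets a set that she $\lambda$-envied. In a minor update, the recipient gains by Lemma~\ref{lem:offer}. This proves the claims about values and shows that no threshold decreases. By Lemma~\ref{lem:closure}a), it remains to check that each newly created bundle has between $1$ and $k-1$ goods and is safe for all agents with respect to the \emph{old} thresholds.

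Line~\ref{l:cycle} creates no new bundle. The set $Z$ in line~\ref{l:pool} has between $1$ and $k-1$ goods and, being $N$-minimal, it satisfies (S2) for all agents. Finally, let $Y$ be the set $B_s$ assigned in line~\ref{l:minor} or a set $Z_s$ assigned in line~\ref{l:major}. Then $\emptyset\ne Y\subseteq B_s$, so $1\le|Y|\le k-1$. Consider an agent $i$.
\begin{itemize}[leftmargin=20pt,itemsep=4pt]
\item Suppose that $i\in R$. In line~\ref{l:minor} we have $v_i(Y)\le u_i$, so (S1) holds. In line~\ref{l:major} the set $Y$ is $R$-minimal, so (S2) holds.
\item Suppose that $i\notin R$. Then $i$ became settled in an earlier round of this attempt, and by Lemma~\ref{lem:settled} all goods of $T_s\subseteq Q$ are light for her. As $A_s$ is safe for $i$ and $Y\subseteq(A_s-a_s)\cup T_s$, Lemma~\ref{lem:closure}b) shows that $Y$ is safe for $i$.\qedhere
\end{itemize}
\end{proof}

We now turn to the allocation that is returned. An agent compares her bundle with those of earlier layers and of her own layer by value alone. Safety and the ordinal guarantee of Lemma~\ref{lem:settled} are needed for the later layers.

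\begin{lemma}[The final attempt]\label{lem:fair}
If an attempt starts from a safe $\A$ and ends with $R=\emptyset$, then $\X$ is a $\frac1{2\lambda}$-\effx allocation.
\end{lemma}

\begin{proof}
The sets $X_j=A_j\cup F_j$ are disjoint and have size $k$, so $\X$ is an allocation. Fix two agents $i\ne j$. Note that $|F_j|\le k-1$ and $u_i\le\lambda\, v_i(X_i)$. By \eqref{eq:ef}, we are done whenever $v_i(X_j)\le 2u_i$.

\noindent\underline{Case 1: $j$ became settled in the same round as $i$, or earlier.}
At the start of the round in which $j$ became settled, $i$ was in $R$ and $j$ was a source of $G[R]$. Hence $v_i(A_j)\le u_i$. The set $F_j$ consists of at most $k-1$ goods of $\pool(\A)$, and the test in line~\ref{l:start} failed, so $v_i(F_j)\le u_i$. Thus $v_i(X_j)\le 2u_i$.

\noindent\underline{Case 2: $j$ became settled in a later round than $i$.}
By Lemma~\ref{lem:settled}, each good of $F_j$ is light for $i$ and is worth no more to her than any good of $X_i$. Recall that $A_j$ is safe for $i$.

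Suppose first that $A_j$ satisfies (S1). Then the heavy goods of $X_j$ are worth at most $u_i$ in total. If $X_j$ has a heavy good, it has at most $k-1$ light goods, which are together worth at most $u_i$. If it has none, then $v_i(X_j)\le\frac{k}{k-1}u_i$. Either way, $v_i(X_j)\le2u_i$.

Suppose now that $A_j$ satisfies (S2), and let $(a,b)$ be a rational flip of $i$ with $j$. No good of $F_j$ is better than $a$, so $b\in A_j$. The set $X_i-a$ has $k-1\ge|F_j|$ goods, each at least as valuable as every good of $F_j$, so $v_i(F_j)\le v_i(X_i-a)$. Consequently,
\begin{align*}
v_i(X_j-b+a)&=v_i(A_j-b)+v_i(F_j)+v_i(a)\\
&\le u_i+v_i(X_i)\ \le\ 2\lambda\, v_i(X_i)\ \le\ 2\lambda\, v_i(X_i-a+b).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:update}, the partial allocation $\A$ is safe throughout, no value $v_i(A_i)$ ever decreases, and each update strictly increases $\sum_i v_i(A_i)$. So there are finitely many updates. An attempt has at most $n$ rounds, since each round either settles an agent or ends the attempt with an update. Hence some attempt ends with $R=\emptyset$. Its output is $\frac1{2\lambda}$-\effx by Lemma~\ref{lem:fair}, and $v_i(X_i)\ge v_i(A_i)\ge v_i(A_i^0)$ for all $i$. For the last statement, take $\lambda=1$ and let $\A^0$ consist of singletons.
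\end{proof}

For $\lambda=1$ and integer values there are at most $\sum_i v_i(M)$ updates, so the algorithm runs in pseudo-polynomial time. With a slightly larger $\lambda$, the number of updates can be bounded independently of the values.

\begin{theorem}\label{thm:time}
Let $\varepsilon\in(0,1/2)$. With $\lambda=1+\varepsilon$, Algorithm~\ref{alg:main} performs $O(nm^2\varepsilon^{-1}\log k)$ updates. Hence, for rational inputs, a $(1/2-\varepsilon)$-\effx allocation can be computed in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}

\begin{proof}
Fix an agent $i$. Let $z_1,z_2,\dots$ be the values of $v_i(A_i)$ right after the major updates in which she receives a new bundle. By Lemma~\ref{lem:update}, $z_1>0$ and $z_{t+1}>\lambda z_t$ for all $t$. Each $z_t$ lies in an interval $[v_i(g),\,k\,v_i(g)]$ with $v_i(g)>0$, namely for her best good $g$ in the corresponding bundle. There are at most $m$ such intervals, and each contains at most $1+\log_\lambda k$ terms of the sequence. So $i$ takes part in at most $D=m(1+\log_\lambda k)$ major updates.

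These updates split the execution into at most $D+1$ periods, during which $A_i$ changes only through minor updates. After the first minor update of $i$ in a period, we have $|A_i|=k-1$ until the period ends. Then $d_i=1$ and $v_i(a_i)\le v_i(A_i)/(k-1)\le u_i/(k-1)$, so $\tau_i=v_i(a_i)$. Thus each further minor update of $i$ replaces her worst good by a strictly better one. The value of her worst good does not decrease under such replacements, so a good discarded in this way cannot return to $A_i$ in the same period. It follows that $i$ has at most $m+1$ minor updates per period.

In total there are at most $nD+n(D+1)(m+1)=O(nm^2\varepsilon^{-1}\log k)$ updates. The work between two updates is polynomial: the test in line~\ref{l:start} only needs the $k-1$ best pool goods of each agent, and an attempt computes at most $n$ matchings and at most $n$ minimal sets. Finally, $\frac{1}{2(1+\varepsilon)}\ge\frac12-\varepsilon$.
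\end{proof}

Since the algorithm may start from any safe partial allocation and makes nobody worse off, it also preserves welfare guarantees. We use the following result of \citet{BS24}: for monotone subadditive valuations, there is always a partial \efx allocation whose Nash welfare is at least half of the maximum Nash welfare over all partitions of the goods.

\begin{corollary}\label{cor:nsw}
Every instance has a $1/2$-\effx allocation $\X$ such that $\nsw(\X)\ge\frac{k-1}{2k}\cdot\nsw(\X^*)$ for every allocation $\X^*$.
\end{corollary}

\begin{proof}
Let $\X^*$ maximize the Nash welfare among allocations. By Theorem~\ref{thm:main} we may assume that $\nsw(\X^*)>0$. Define $\hat v_i(S)=\max\{v_i(T):T\subseteq S,\ |T|\le k-1\}$. These valuations are monotone and subadditive, and $\hat v_i(X_i^*)\ge\frac{k-1}{k}v_i(X_i^*)$. Hence there is a partial allocation $(Y_1,\dots,Y_n)$ that, under the valuations $\hat v_i$, is \efx and has Nash welfare at least $\frac{k-1}{2k}\nsw(\X^*)>0$.

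Choose $A_i^0\subseteq Y_i$ with $|A_i^0|\le k-1$ and $v_i(A_i^0)=\hat v_i(Y_i)$. These sets have positive value, so they are nonempty. For all $i,j\in N$ and $g\in A_j^0$,
\[
v_i(A_j^0-g)\le\hat v_i(Y_j-g)\le\hat v_i(Y_i)=v_i(A_i^0).
\]
So $\A^0$ is safe by (S2), and Theorem~\ref{thm:main} with $\lambda=1$ completes the proof.
\end{proof}

\begin{remark}\label{rem:tight}
The factor $1/2$ is tight for Algorithm~\ref{alg:main} with arbitrary tie-breaking. Let $k=3$ and $\lambda=1$, and let two agents both have the values $1,1,1-\delta,\delta,0,0$, where $0<\delta<1/2$. If each agent starts with a good of value $1$, both become settled in the first round, and the output may consist of bundles with values $(1,1-\delta,\delta)$ and $(1,0,0)$. After flipping a good of value $0$ with the good of value $\delta$, the second agent has value $1+\delta$ against $2-\delta$.
\end{remark}

\section{An Impossibility Result for Four Agents}\label{sec:no}

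We now show that some loss in the approximation is unavoidable. \citet{HSVX23} gave an instance with four agents, one good and six chores that has no \efx allocation under lexicographic preferences. The instance below has the same pattern, and the three cases at the end of our proof follow theirs. We turn the chores into goods by shifting all values, we pad the instance so that a flip can imitate the transfer of a single item, and we choose the values so that a fixed amount of envy survives the flip.

\begin{theorem}\label{thm:no}
For every $k\ge4$ and every $\gamma\in\big(\frac{8k}{8k+1},1\big]$, there is an instance with four agents and bundles of size $k$ that has no $\gamma$-\effx allocation. In particular, \effx allocations need not exist, and no factor larger than $32/33$ can be guaranteed.
\end{theorem}

\begin{proof}
Choose $\eta\in(0,1)$ such that $\frac{8k}{8k+1-\eta}<\gamma$. There are seven special goods and $4k-7$ \emph{plain} goods, with the following values.
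\[
\begin{array}{lcccccccc}
\toprule
 & f & x_1 & x_2 & x_3 & y_1 & y_2 & y_3 & \text{plain}\\
\midrule
\text{agents }1,2 & 12 & 0 & 0 & 0 & 8-\eta & 7 & 6 & 8\\
\text{agents }3,4 & 12 & 8-\eta & 7 & 6 & 0 & 0 & 0 & 8\\
\bottomrule
\end{array}
\]
For a given agent, we call the three goods of value $0$ \emph{null} and the three goods with values in $[6,8)$ \emph{weak}. We work with the shifted values $w_i(g)=v_i(g)-8$, so that $v_i(B)=8k+w_i(B)$ for every set $B$ of $k$ goods. Under $w_i$, the good $f$ is worth $4$, plain goods are worth $0$, null goods are worth $-8$, and the weak goods are worth $-\eta$, $-1$ and $-2$. In particular, a set without null goods is worth at least $-3-\eta$, and at least $1-\eta$ if it contains $f$.

Call a rational flip $(a,b)$ of $i$ with $j$ \emph{bad} if the numbers $p=w_i(X_i-a+b)$ and $q=w_i(X_j-b+a)$ satisfy $p\le0$ and $q\ge p+1-\eta$. A bad flip violates \eqref{eq:effx}, because
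\[
\frac{v_i(X_i-a+b)}{v_i(X_j-b+a)}\le\frac{8k+p}{8k+p+1-\eta}\le\frac{8k}{8k+1-\eta}<\gamma .
\]
Assume that some allocation $\X$ has no bad flip. By symmetry, we may suppose that $f\in X_1$.

\begin{claim}\label{cl:plain}
If $i\ne1$ and no good of $X_1$ is null for $i$, then all goods of $X_i$ are plain.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:plain}]
The words null and weak refer to agent $i$. Suppose that $X_i$ contains a weak good $a$. Then the special goods in $X_1$ are $f$ and at most two weak goods. As $k\ge4$, there is a plain good $b\in X_1$. The flip $(a,b)$ is rational. After it, $i$ does not hold $f$, so $p\le0$, while the other bundle contains $f$ and no null good, so $q\ge1-\eta$. This flip is bad.

Hence $X_i$ has only null and plain goods. As $k\ge4$, it has a plain good $a$. If it also has a null good, then the rational flip $(a,f)$ gives $p\le-4$ and $q\ge-3-\eta$, and it is bad.
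\end{proof}

\begin{claim}\label{cl:two}
If some bundle $X_j$ has only plain goods, then no agent $i\ne1$ holds two goods that are weak for her.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:two}]
Suppose that $a,a'\in X_i$ are weak for $i$, with $w_i(a)>w_i(a')$. Then $w_i(a)\ge w_i(a')+1-\eta$. For any $b\in X_j$, the flip $(a,b)$ is rational and gives $p\le w_i(a')<0$ and $q=w_i(a)$. So it is bad.
\end{proof}

At least one of the following three cases applies.

\noindent\underline{Case 1: $X_1$ contains none of $x_1,x_2,x_3$.}
By Claim~\ref{cl:plain}, $X_2$ has only plain goods. So one of the agents $3$ and $4$ holds two of $x_1,x_2,x_3$, contrary to Claim~\ref{cl:two}.

\noindent\underline{Case 2: $X_1$ contains none of $y_1,y_2,y_3$.}
By Claim~\ref{cl:plain}, $X_3$ and $X_4$ have only plain goods. So agent $2$ holds all of $y_1,y_2,y_3$, contrary to Claim~\ref{cl:two}.

\noindent\underline{Case 3: $X_1$ contains some $x_r$ and some $y_t$.}
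At most two of $x_1,x_2,x_3$ lie outside $X_1$, so some bundle $X_j$ with $j\ne1$ contains none of them. This bundle has at most two special goods, and hence it has a plain good $b$. The flip $(y_t,b)$ is rational for agent $1$. After it she still holds $x_r$, so $p\le-4$. The other bundle has no good that is null for her, so $q\ge-3-\eta$. This flip is bad, a contradiction.
\end{proof}

\section{Discussion}

Requiring equal-sized bundles and replacing deletions by flips rules out exact fairness for additive valuations, but it still allows a constant approximation. The best factor that can be guaranteed lies between $1/2$ and $32/33$, and determining it is the main remaining question. Both cases in the proof of Lemma~\ref{lem:fair} bound a bundle of $\A$ and the goods that complete it separately, so a better factor seems to require an invariant that ties the two parts together. We also do not know whether the factor $1/2$ itself can be achieved in polynomial time. Finally, exact \effx allocations exist when $n=2$ or $k=2$, and they may fail to exist when $n=k=4$. The cases of three agents and of bundles of size three remain open.

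\end{document}
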